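\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathtools,amsmath,amsthm,amssymb}
\usepackage[parfill]{parskip}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\section}{\large\bfseries\filleft}{\thesection}{1em}{}[{\titlerule[0.8pt]}]

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Supp}{Supp}

\title{A converse to geometric Manin's conjecture for smooth low degree
hypersurfaces via the Koszul complex}
\author{Claude}
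\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hase-Liu proved that a general or Fermat hypersurface of degree $d\ge5$ in
$\PP^n$ with $n\ge4d-6$ receives no accumulating map in the sense of geometric
Manin's conjecture. We give a short proof over $\CC$, based on
Kawamata--Viehweg vanishing and the Koszul complex of the partial derivatives
of the defining equation. It applies to every smooth hypersurface of degree
$d\ge2$ with $n\ge2d$. This range is optimal and is the one conjectured by
Tanimoto.
\end{abstract}

\tableofcontents

\section{Introduction}

Families of curves on a Fano variety $X$ are governed to a large extent by the
varieties that map to $X$. According to geometric Manin's conjecture
\cite{LT19}, a component of the space of curves of large degree that contains
no free curve should be explained by a map $Y\to X$ whose source has large
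Fujita invariant. Lehmann, Riedl, and Tanimoto established this prediction in
\cite{LRT}. To apply it to a given $X$, one needs to know which such maps
exist. We give a short proof that a smooth hypersurface of low degree has none.

Throughout, varieties are integral, of positive dimension, and defined over
$\CC$. A morphism is called generically finite if it is generically finite onto
its image.

\begin{defn}
For a big and nef $\QQ$-divisor $L$ on a smooth projective variety $Y$, the
\textit{Fujita invariant} $a(Y,L)$ is the least real number $t$ for which
$K_Y+tL$ is pseudo-effective. It is unchanged by birational pullback
\cite[Proposition 2.7]{HTT}, and for an arbitrary variety it is computed on a
smooth projective model.
\end{defn}

Write $H$ for the hyperplane class of $\PP^n$ and for its pullbacks. A smooth
hypersurface $X$ of degree $d$ has $-K_X=(n+1-d)H$, so $a(X,H)=n+1-d$. The
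following conjecture is recorded in \cite{HL25}.

\begin{conjecture}[Tanimoto]\label{conj:tanimoto}
A smooth hypersurface $X\subset\PP^n$ of degree $d$ satisfies $a(Y,H)<a(X,H)$
for all subvarieties $Y\subsetneq X$ in each of two cases: (i) $X$ is general
and $d\le n-2$; (ii) $d\le n/2$.
\end{conjecture}

One can ask the same question about covers of $X$ and of its subvarieties.

\begin{defn}
A generically finite morphism $f\colon Y\to X$ to a smooth Fano variety is
\textit{accumulating} if it is not birational and $a(Y,-f^*K_X)\ge1$.
\end{defn}

The main theorem of Hase-Liu's paper \cite{HL25} rules out accumulating maps
when $X$ is a general or Fermat hypersurface with $d\ge5$ and $n\ge4d-6$. These
hypersurfaces are smooth and have $n\ge2d$, so that theorem is a special case
of ours.

\begin{thm}\label{thm:main}
If $d\ge2$ and $n\ge2d$, then no smooth hypersurface $X\subset\PP^n$ of degree
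$d$ receives an accumulating map.
\end{thm}

\begin{rem}
The classical linear spaces on the Fermat hypersurface show that the bound is
sharp. If $d<n<2d$ and $\zeta^d=-1$, the points
\[
[u_0:\zeta u_0:\cdots:u_{n-d}:\zeta u_{n-d}:0:\cdots:0]
\]
form a $\PP^{n-d}$ on the Fermat hypersurface, and $a(\PP^{n-d},H)=n+1-d$.
\end{rem}

Earlier approaches go through spaces of curves. Hase-Liu used the circle method
in \cite{HL24} to treat subvarieties of all smooth hypersurfaces when $n$ is
exponentially large in $d$. His linear bound in \cite{HL25} starts from a count
of curves on the Fermat hypersurface over finite fields, which is converted
into a bound on Fujita invariants by spreading out, stable reduction, and
Artin--Schreier and Frobenius covers. Birkar's boundedness theorem is then used
to reach general hypersurfaces, and Sengupta's application of the minimal model
program \cite{Sengupta} to reach dominant maps. More recently, Jovinelly,
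Lehmann, and Riedl proved case (i) of Conjecture \ref{conj:tanimoto} as an
application of a new bend-and-break construction \cite[Theorem 1.9]{JLR}. For
general $X$ their degree range is larger than ours, but that statement does not
cover a specified hypersurface such as the Fermat.

We instead produce sections of adjoint bundles on $Y$ directly, with no spaces
of curves, positive characteristic, or minimal model program. For a generically
finite morphism $f\colon Y\to\PP^n$ from a smooth projective variety, put
$\omega_Y(t)\coloneqq\cO_Y(K_Y+tH)$. Since $H$ is big and nef on $Y$, the
Kawamata--Viehweg vanishing theorem \cite[Theorem 4.3.1]{Laz} says that
\begin{equation}\label{eq:KV}
H^i(Y,\omega_Y(t))=0\qquad\text{for }i\ge1\text{ and }t\ge1.
\end{equation}
Our other inputs are resolution of singularities and the theorems of Bertini
and Lefschetz. Note also that multiplication by a general linear form gives
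\begin{equation}\label{eq:monotone}
h^0(Y,\omega_Y(t))\le h^0(Y,\omega_Y(t+1))\qquad\text{for all }t\in\ZZ.
\end{equation}

The goal is to find a nonzero section of $\omega_Y(n-d)$ whenever
$\dim Y<\dim X$. This also takes care of dominant maps, because such a section
can be lifted from a component of the ramification divisor.

\begin{prop}\label{prop:reduction}
Let $X\subset\PP^n$ be a smooth hypersurface of degree $d<n$, with $n\ge3$.
Assume that $H^0(E,\omega_E(n-d))\ne0$ for every generically finite morphism
$E\to X$ from a smooth projective variety of dimension $n-2$. If
$f\colon Y\to X$ is dominant, generically finite, and not birational, then
$a(Y,H)\le n-d+\frac12$.
\end{prop}

Section \ref{sec:reduction} contains the proof. The next observation is that if
an adjoint bundle has no sections, then \eqref{eq:KV} extends to all twists in
low cohomological degrees.

\begin{prop}\label{prop:vanishing}
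Let $Y\to\PP^n$ be a generically finite morphism from a smooth projective
variety, and let $r\ge1$ be an integer with $H^0(Y,\omega_Y(r))=0$. Then
\[
H^i(Y,\omega_Y(t))=0\qquad\text{for }0<i<r\text{ and all }t\in\ZZ.
\]
\end{prop}

This is an induction on hyperplane sections, carried out in Section
\ref{sec:vanishing}. When $Y$ maps to $X$, the Pl\"ucker coordinates of its
tangent spaces form a nonzero cycle in the Koszul complex of the gradient of
the equation of $X$. In Section \ref{sec:koszul} we show that the vanishing
above, for $r=n-d$, would force this cycle to be zero. This gives the following
statement, which contains case (ii) of Conjecture \ref{conj:tanimoto}.

\begin{prop}\label{prop:sections}
Let $X\subset\PP^n$ be a smooth hypersurface of degree $d\le n/2$, and let
$f\colon Y\to X$ be a generically finite morphism from a smooth projective
variety of dimension $m\le n-2$. Then $H^0(Y,\omega_Y(n-d))\ne0$. In
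particular, $a(Y,H)\le n-d$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f\colon Y\to X$ be generically finite and not birational. We may take $Y$
smooth and projective. If $f$ is not dominant, then $a(Y,H)\le n-d$ by
Proposition \ref{prop:sections}. That proposition also verifies the hypothesis
of Proposition \ref{prop:reduction}, so $a(Y,H)\le n-d+\frac12$ if $f$ is
dominant. In both cases $a(Y,-f^*K_X)=a(Y,H)/(n+1-d)<1$.
\end{proof}

\begin{rem}
Several ingredients have precedents. Excluding covers by means of the branch
divisor and the simple connectedness of $X$ is the plan of
\cite[Section 2]{HL25}, which is credited there to Lehmann and Tanimoto and
relies on \cite{Sengupta}. We follow it, with one exact sequence in place of
the minimal model program. Bounding Fujita invariants by sections of adjoint
bundles and passing to hyperplane sections are standard in adjunction theory;
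see \cite[Section 3]{LTsurvey}. The use of the Koszul complex of a gradient is
in the spirit of the de Rham--Saito division lemma \cite{Saito} and of
Zariski's description of the vector fields tangent to a smooth hypersurface
(see \cite{Esteves}). Finally, the fact that the gradient vanishes nowhere and
annihilates the tangent spaces of a subvariety is also central to Yu's work on
the de Jong--Debarre conjecture \cite{Yu}, where it is exploited through Chern
class inequalities.
\end{rem}

\section{Reduction from covers to divisors}\label{sec:reduction}

Here we treat dominant maps, assuming the result in codimension one.

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
We may take $Y$ smooth and projective. The Jacobian determinant of $f$ defines
the effective ramification divisor
\[
R\sim K_Y-f^*K_X\sim K_Y+(n+1-d)H.
\]
We claim that some irreducible component $E$ of $R$ has $\dim f(E)=n-2$.
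Otherwise $B\coloneqq f(\Supp R)$ is empty or has codimension at least two in
$X$. The smooth variety $X$ is simply connected by the Lefschetz hyperplane
theorem, and hence so is $X\setminus B$. Over $X\setminus B$ the map $f$ is
proper and \'etale, so it is a covering map, and its total space is connected
because $Y$ is irreducible. Thus $f$ has degree one, which was excluded.

Replace $Y$ by an embedded resolution of $E$ that is an isomorphism at the
generic point of $E$, and replace $E$ by its strict transform. Then $E$ is
smooth, is generically finite over $X$, and is still a component of the
ramification divisor, which we again call $R$. By adjunction there is an exact
sequence
\[
0\to\omega_Y(n-d)\to\omega_Y(n-d)\otimes\cO_Y(E)\to\omega_E(n-d)\to0.
\]
The last term has a nonzero section by hypothesis, and the first has no $H^1$
by \eqref{eq:KV}. So $K_Y+E+(n-d)H$ is linearly equivalent to an effective
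divisor. Adding the effective divisor $R-E$, we see that the same holds for
\[
K_Y+R+(n-d)H\sim2K_Y+(2n-2d+1)H.
\]
Dividing by two gives $a(Y,H)\le n-d+\frac12$.
\end{proof}

\section{Cohomology of twisted canonical bundles}\label{sec:vanishing}

The hypersurface $X$ plays no role in this section.

\begin{proof}[Proof of Proposition \ref{prop:vanishing}]
We use induction on $r$. The statement is empty for $r=1$, so let $r\ge2$. On a
curve, $\omega_Y(r)$ would have a nonzero section by Riemann--Roch, so
$m\coloneqq\dim Y\ge2$. By Bertini's theorems, the preimage $D\subset Y$ of a
general hyperplane is smooth and irreducible. It is generically finite over
$\PP^n$ because $H^{m-1}\cdot D=H^m>0$. For each $t$, adjunction gives an exact
sequence
\begin{equation}\label{eq:hyperplane}
0\to\omega_Y(t)\to\omega_Y(t+1)\to\omega_D(t)\to0.
\end{equation}
Take $t=r-1$. We have $H^0(Y,\omega_Y(r))=0$ by hypothesis and
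$H^1(Y,\omega_Y(r-1))=0$ by \eqref{eq:KV}, so $H^0(D,\omega_D(r-1))=0$.

Now fix $i$ with $0<i<r$. For every $t\le0$ we have
$H^{i-1}(D,\omega_D(t))=0$: this follows from \eqref{eq:monotone} for $D$ if
$i=1$, and from the induction hypothesis for $D$ if $i>1$. For $t\le0$, the
sequences \eqref{eq:hyperplane} therefore give injections
\[
H^i(Y,\omega_Y(t))\hookrightarrow H^i(Y,\omega_Y(t+1))\hookrightarrow\cdots
\hookrightarrow H^i(Y,\omega_Y(1)).
\]
The last group vanishes by \eqref{eq:KV}, which also covers all $t\ge1$.
\end{proof}

\section{From the Koszul complex to Fujita invariants}\label{sec:koszul}

It remains to produce the section of $\omega_Y(n-d)$.

\begin{proof}[Proof of Proposition \ref{prop:sections}]
View $\PP^n$ as the space of lines in $V=\CC^{n+1}$, and let $F$ be an equation
of $X$. Since $X$ is smooth, the partial derivatives of $F$ define a surjection
\[
\nabla F\colon V\otimes\cO_Y\to\cO_Y(d-1).
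\]
For $j\in\ZZ$, set
\[
\cK_j\coloneqq{\textstyle\bigwedge^{m+1+j}}V\otimes
\omega_Y\bigl(m+1-j(d-1)\bigr),
\]
so that $\cK_j=0$ for $j>n-m$. Contraction with $\nabla F$ gives the Koszul
differentials $\delta\colon\cK_j\to\cK_{j-1}$, and this complex of sheaves is
exact because $\nabla F$ is surjective. Writing $\cZ_j\subset\cK_j$ for the
kernel of $\delta$, we obtain exact sequences
\begin{equation}\label{eq:koszul}
0\to\cZ_{j+1}\to\cK_{j+1}\to\cZ_j\to0.
\end{equation}
In particular, $\cZ_{n-m}=0$.

We first construct a nonzero global section of $\cZ_0$. Locally on $Y$, choose
coordinates $z_1,\ldots,z_m$ and a generator $x$ of the line bundle
$\cO_Y(-1)\subset V\otimes\cO_Y$. Thus $x$ is a $V$-valued function lifting
$f$. Let $x^\vee$ be the dual generator of $\cO_Y(1)$, and put
\[
\sigma\coloneqq\Bigl(x\wedge\frac{\partial x}{\partial z_1}\wedge\cdots\wedge
\frac{\partial x}{\partial z_m}\Bigr)\otimes
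(\mathrm{d}z_1\wedge\cdots\wedge\mathrm{d}z_m)\otimes(x^\vee)^{\otimes(m+1)}.
\]
A change of coordinates multiplies the first two factors by mutually inverse
Jacobians. Replacing $x$ by $ux$ for a unit $u$ multiplies the third factor by
$u^{-(m+1)}$ and the first by $u^{m+1}$, since the terms involving derivatives
of $u$ are killed by wedging with $x$. Hence $\sigma$ is a well-defined global
section of $\cK_0$. It is nonzero wherever the differential of $f$ is
injective, which is the case at a general point. Moreover $F(x)=0$, so Euler's
identity and the chain rule give
\[
\nabla F(x)\cdot x=0\qquad\text{and}\qquad
\nabla F(x)\cdot\frac{\partial x}{\partial z_k}=0\quad(1\le k\le m).
\]
Thus $\delta\sigma=0$, and $0\ne\sigma\in H^0(Y,\cZ_0)$.

Suppose now that $H^0(Y,\omega_Y(n-d))=0$. Some coordinate of $\sigma$ is a
nonzero section of $\omega_Y(m+1)$, so $m\ge n-d$ by \eqref{eq:monotone}. As
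$n\ge2d$, it follows that
\begin{equation}\label{eq:range}
n-m\le d\le n-d.
\end{equation}
We claim that
\[
H^j(Y,\cK_{j+1})=0\qquad\text{for }0\le j<n-m.
\]
For $j=0$, the bundle $\cK_1$ is a direct sum of copies of $\omega_Y(m+2-d)$,
which has no nonzero sections by \eqref{eq:monotone} because $m+2\le n$. For
$0<j<n-m$, we have $j<n-d$ by \eqref{eq:range}, so the claim follows from
Proposition \ref{prop:vanishing} with $r=n-d$.

By the claim, the connecting maps of \eqref{eq:koszul} give injections
\[
H^0(Y,\cZ_0)\hookrightarrow H^1(Y,\cZ_1)\hookrightarrow\cdots\hookrightarrow
H^{n-m}(Y,\cZ_{n-m})=0.
\]
This contradicts $\sigma\ne0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Esteves}
E.~Esteves, \emph{The Castelnuovo--Mumford regularity of an integral variety of
a vector field on projective space}, Math. Res. Lett. \textbf{9} (2002), 1--15.

\bibitem{HL24}
M.~Hase-Liu, \emph{A higher genus circle method and an application to geometric
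Manin's conjecture}, preprint (2024).

\bibitem{HL25}
M.~Hase-Liu, \emph{A converse to geometric Manin's conjecture for general low
degree hypersurfaces and Poincar\'e duality}, arXiv:2501.12506 (2025).

\bibitem{HTT}
B.~Hassett, S.~Tanimoto, and Y.~Tschinkel, \emph{Balanced line bundles and
equivariant compactifications of homogeneous spaces}, Int. Math. Res. Not. IMRN
(2015), no.~15, 6375--6410.

\bibitem{JLR}
E.~Jovinelly, B.~Lehmann, and E.~Riedl, \emph{Finding large families of
rational curves through Bend-and-Break}, arXiv:2608.27696 (2026).

\bibitem{Laz}
R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, Berlin,
2004.

\bibitem{LRT}
B.~Lehmann, E.~Riedl, and S.~Tanimoto, \emph{Non-free sections of Fano
fibrations}, preprint (2023).

\bibitem{LT19}
B.~Lehmann and S.~Tanimoto, \emph{Geometric Manin's conjecture and rational
curves}, Compos. Math. \textbf{155} (2019); arXiv:1702.08508.

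\bibitem{LTsurvey}
B.~Lehmann and S.~Tanimoto, \emph{On exceptional sets in Manin's conjecture},
Res. Math. Sci. \textbf{6} (2019); arXiv:1807.07995.

\bibitem{Saito}
K.~Saito, \emph{On a generalization of de Rham lemma}, Ann. Inst. Fourier
\textbf{26} (1976), no.~2, 165--170.

\bibitem{Sengupta}
A.~K.~Sengupta, \emph{Manin's conjecture and the Fujita invariant of finite
covers}, Algebra Number Theory \textbf{15} (2021); arXiv:1712.07780.

\bibitem{Yu}
C.~Yu, \emph{Dimensions of Fano schemes of lines on hypersurfaces},
arXiv:2610.38812 (2026).

\end{thebibliography}

\end{document}
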